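\documentclass{amsart}
\usepackage{amssymb, enumerate, colonequals}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\def\Hom{\operatorname{Hom}}
\def\Proj{\operatorname{Proj}}
\def\Spec{\operatorname{Spec}}
\def\SO{\operatorname{SO}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\bar{\overline}
\def\fraka{\mathfrak{a}}
\def\frakb{\mathfrak{b}}
\def\frakp{\mathfrak{p}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\begin{document}
\title[Rational singularities and the weak Lefschetz property]{Gorenstein rings with rational singularities\\ need not have the weak Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

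\begin{abstract}
In characteristic two, the generic Artinian reduction of a standard graded $F$-pure Gorenstein ring has the strong Lefschetz property, so Stanley's unimodality conjecture holds for such rings. We show that this Lefschetz theorem has no counterpart in characteristic zero or in large characteristic: there are standard graded Gorenstein domains that have rational singularities, respectively are $F$-regular, for which no Artinian reduction has even the weak Lefschetz property. They exist in each socle degree $s\ge 85$, and maximal rank fails in all degrees from roughly $2s/5$ to $3s/5$. The main step replaces the canonical cover of a log terminal ring, which need not be standard graded, by a standard graded Gorenstein ring of nearly the same socle degree; this is then applied to Hankel determinantal rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $R$ be a standard graded Gorenstein ring of dimension $d$ over a field $K$. An \emph{Artinian reduction} of $R$ is a ring
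\[
A\colonequals R/(\theta_1,\dots,\theta_d),
\]
where the $\theta_i$ are linear forms constituting a system of parameters; we allow $K$ to be enlarged before these are chosen. The Hilbert function of $A$ is the \emph{$h$-vector} of $R$, and the largest $s$ with $A_s\neq0$ is the \emph{socle degree} of $R$; thus $s=d+a(R)$. The ring $A$ has the \emph{weak Lefschetz property} if, for some linear form $\ell$, each of the maps
\begin{equation}
\label{equation:lefschetz}
\ell\colon A_{i-1}\to A_i
\end{equation}
is injective or surjective, and the \emph{strong Lefschetz property} if the same holds for multiplication by every power of $\ell$. Either property forces the $h$-vector to be unimodal.

Unimodality can fail for Gorenstein rings in general~\cite[Example~4.3]{Stanley78}, but Stanley conjectured that it holds for domains~\cite[Conjecture~4(a)]{Stanley89}; see~\cite{Migliore:Nagel} for the related questions on Lefschetz properties. Conca, Singh, and Varbaro~\cite{CSV} showed that the grading must be standard: the invariant ring of $\SO_t(K)$, which they study as a cyclic cover of a symmetric determinantal ring, is a semistandard graded Gorenstein domain whose $h$-vector need not be unimodal. These rings have rational singularities in characteristic zero, and are $F$-regular in odd characteristic.

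For standard graded rings with singularities this mild, there is a strong positive result. Building on the work of Papadakis and Petrotou~\cite{PP} on simplicial spheres, it has been proved that in characteristic two the generic Artinian reduction of every standard graded $F$-pure Gorenstein ring has the strong Lefschetz property; see Adiprasito, Katz, Oba, Papadakis, and Petrotou~\cite{AKOPP}, and Hibi and Miyashita~\cite[Theorem~B]{HM}. The conclusion also holds in characteristic zero for standard graded Gorenstein Ehrhart rings, by reduction modulo two~\cite{APP, HM}. The natural next step towards Stanley's conjecture would be to prove it for all standard graded Gorenstein rings with rational singularities, or with $F$-regular singularities in any characteristic.

We show that this is false. Theorem~\ref{theorem:main} and its corollaries give standard graded Gorenstein domains with rational singularities, and $F$-regular ones in each sufficiently large characteristic, such that \eqref{equation:lefschetz} is neither injective nor surjective for any choice of $\theta_1,\dots,\theta_d$ and $\ell$. Such rings exist for $s=65$ and for each $s\ge85$, and the degrees $i$ in which this happens include an interval of length $s/5-O(\log s)$. The rings have $a$-invariant $-1$, so in characteristic zero they are anticanonical rings of Fano varieties with canonical Gorenstein singularities. We do not determine whether their $h$-vectors are unimodal, and we leave open the numerical form of Stanley's conjecture for rings with rational singularities. What the examples show is that it cannot be deduced from a Lefschetz property of Artinian reductions.

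The starting point is the mechanism in~\cite{CSV}: a $\QQ$-Gorenstein ring $B$ may have no relations in degrees up to $j$, even though its canonical cover has socle degree well below $2j$. The cover, however, is not standard graded, and $B$ is a subring of it rather than a homomorphic image. We remedy both defects at once, at a small cost in socle degree, by means of a twisted Segre product with a diagonal hypersurface.

Section~\ref{section:cover} collects what is needed about canonical covers. The twisted Segre product is constructed in Section~\ref{section:standard}, where we prove that it is standard graded and Gorenstein, with rational singularities. In Section~\ref{section:lefschetz} the construction is applied to a Hankel determinantal ring of codimension five.

\section{Canonical covers and rational singularities}
\label{section:cover}

Unless stated otherwise, $K$ is an algebraically closed field of characteristic zero, and $\NN$-graded rings are finitely generated over their degree zero component $K$. We use the criterion of Flenner~\cite{Flenner} and Watanabe~\cite{Watanabe}: an $\NN$-graded Cohen-Macaulay normal domain has rational singularities if its punctured spectrum does and its $a$-invariant is negative. For Gorenstein rings, rational singularities are the same as canonical singularities,~\cite[Corollary~5.24]{KM}.

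\begin{setup}
\label{setup}
Let $B$ be a standard graded normal domain with log terminal singularities. Assume that its graded canonical module $\omega$ has order $r\ge2$ in the divisor class group, and that
\[
\omega^{(r)}\ \cong\ B(-r\alpha)\qquad\text{ for an integer }\alpha\ge2.
\]
View $\omega$ as a homogeneous fractional ideal, let $g$ be a homogeneous generator of $\omega^{(r)}$, and let $T$ be an $r$-th root of $1/g$, so that $\deg T=-\alpha$. The \emph{canonical cover} of $B$ is
\[
C\colonequals B\oplus\omega T\oplus\omega^{(2)}T^2\oplus\dots\oplus\omega^{(r-1)}T^{r-1}.
\]
It is $\NN$-graded with $C_0=K$ by~\cite[Proposition~4.2]{Singh}. It also has a $\ZZ/r$-grading: we say that the summand $C^{[i]}\colonequals\omega^{(i)}T^i$ has \emph{class} $i$.
\end{setup}

Since $B$ is log terminal, $C$ is a Gorenstein normal domain with rational singularities, \cite[Corollary~5.21, Theorem~5.22]{KM}. Its canonical module is
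\[
\omega_C\ =\ \Hom_B(C,\omega).
\]
Let $\eta$ be the projection of $C$ onto $C^{[1]}$, followed by division by $T$. This is an element of $\omega_C$ of degree $\alpha$ and class $-1$. Multiplication identifies $\Hom_B(C^{[i]},C^{[1]})$ with $C^{[1-i]}$, as these are divisorial modules, so $\omega_C=C\eta$. In particular $a(C)=-\alpha$. Reducing $C$ modulo a linear system of parameters for $B$ gives an Artinian ring with socle in degree $\dim B-\alpha$; we call this number the socle degree of $C$.

\begin{lemma}
\label{lemma:section}
In Setup~\ref{setup}, let $\bar{B}$ and $\bar{C}$ be the quotients of $B$ and $C$ by $\alpha-2$ general linear forms of $B$. Then $\bar{C}$ is a Gorenstein domain with rational singularities, of dimension $\dim B-\alpha+2$, and $\bar{C}^{[0]}=\bar{B}$. The canonical module of $\bar{C}$ is generated by an element $\bar{\eta}$ of degree $2$ and class $-1$.
\end{lemma}

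\begin{proof}
The linear forms have class $0$ and are a regular sequence on $C$, which gives all assertions except that $\bar{C}$ is a domain with rational singularities. As $C$ is module-finite over $B$, the linear system spanned by $B_1$ has no base points on the punctured spectrum of~$C$. Hence the punctured spectrum of $\bar{C}$ is normal with canonical singularities, by Bertini's theorem~\cite[Lemma~5.17]{KM}. Since $\bar{C}$ is Cohen-Macaulay of dimension at least two, it is normal; since $\bar{C}_0=K$, it is a domain. Finally $a(\bar{C})=-2$, so the criterion of Flenner and Watanabe applies.
\end{proof}

\section{A standard graded Gorenstein ring}
\label{section:standard}

We continue with Setup~\ref{setup}. Fix an integer $f\ge1$ such that $C$ is generated as a $B$-module by elements of degree at most $2^f$, and set
\[
\sigma\colonequals 2^f,\qquad N\colonequals r\sigma,\qquad k\colonequals f+r-1.
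\]
Consider the hypersurface
\[
Q\colonequals K[u,v_1,\dots,v_{r-1},z,y_1,\dots,y_k]\big/\big(u^r+v_1^r+\dots+v_{r-1}^r+z^N\big),
\]
which has dimension $r+k$. We give $Q$ two $\NN$-gradings, the \emph{size} $|q|$ and the \emph{twist} $\tau(q)$, as well as a $\ZZ/r$-grading that is again called the class:
\[
\begin{array}{c|ccccc}
 & u & v_i & z & y_i\ \ (i\le f) & y_i\ \ (i>f)\\
\hline
\text{size} & \sigma & \sigma & 1 & 2^{i-1} & \sigma\\
\text{twist} & \sigma & \sigma & 1 & 0 & 0\\
\text{class} & 1 & 0 & 0 & 0 & 0
\end{array}
\]
The defining equation has size $N$, twist $N$, and class $0$. The sizes of the $y_i$ add up to $N-1$. Summing over the variables and subtracting the degree of the equation, one finds that
\begin{equation}
\label{equation:zeta}
\omega_Q=Q\zeta,\qquad\text{ where $\zeta$ has size $N$, twist $1$, and class $1$.}
\end{equation}
The subring of $Q$ generated by $u,v_1,\dots,v_{r-1},z$ is a hypersurface of dimension $r\ge2$ with an isolated singularity, and has $a$-invariant $-1$ with respect to size. It is therefore a normal domain with rational singularities, and so is its polynomial extension $Q$.

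Let $S\colonequals\bar{C}\otimes_KQ$. For homogeneous elements $c\in\bar{C}$ and $q\in Q$, the class of $c\otimes q$ is the sum of the classes of $c$ and $q$, and its \emph{degree} and \emph{weight} are, respectively,
\[
\deg c-\tau(q)\qquad\text{ and }\qquad N\deg c-N\tau(q)-|q|.
\]
If $M$ is an $S$-module that carries these gradings, we write $M^\circ$ for its component of weight~$0$ and class $0$. The ring of interest is
\[
R\colonequals S^\circ,
\]
graded by degree. Explicitly, $R_h$ is spanned by the elements $c\otimes\mu$, where $\mu$ is a monomial of size $Nh$, and $c\in\bar{C}$ has degree $h+\tau(\mu)$ and class opposite to that of $\mu$. In particular, $R$ is $\NN$-graded with $R_0=K$.

The variable $u$ is there to bring the module generators of $\bar{C}$ down to degree one. The equation of $Q$ keeps the twist of $\zeta$ small, however large $\sigma$ is. The sizes of the $y_i$ make $R$ Gorenstein, and they are powers of two for the sake of the next lemma, which is a form of a standard fact about bin packing with divisible item sizes~\cite{CGJ}.

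\begin{lemma}
\label{lemma:packing}
Let $\mu$ be a monomial of size $Nh$, where $h\ge1$. Then $\mu=\mu_1\cdots\mu_h$ for monomials $\mu_i$ of size $N$, with $\mu_2,\dots,\mu_h$ of class $0$.
\end{lemma}

\begin{proof}
Write $\mu=u^b(u^r)^e\nu$, where $0\le b<r$ and $\nu$ does not involve $u$. Each factor $u^r$ has size $N$ and class $0$. List the variables occurring in $\nu$, with multiplicity, in order of decreasing size. Each size is a power of two dividing $N$, and so divides both $N$ and the sum of the sizes that precede it. It follows that the partial sums pass through every multiple of $N$ that is at most $|\nu|$. Hence $\nu$ is a product of monomials of size $N$ and one monomial $\nu'$ of size less than $N$, all of class $0$.

The size of $u^b\nu'$ is a multiple of $N$, and is less than $2N$. Either $u^b\nu'=1$, and we are done, or $u^b\nu'$ has size $N$, and we take it to be $\mu_1$.
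\end{proof}

Let $P$ be the polynomial ring $K[y_1,\dots,y_k]$, graded by size.

\begin{theorem}
\label{theorem:construction}
The ring $R$ is a standard graded Gorenstein domain with rational singularities, with
\[
\dim R\ =\ \dim\bar{B}+r+k-1\qquad\text{ and }\qquad a(R)\ =\ -1.
\]
Its socle degree is thus $(\dim B-\alpha)+2r+f-1$. Moreover, there is a surjection of graded rings
\begin{equation}
\label{equation:surjection}
R\to\bigoplus_{h\ge0}\bar{B}_h\otimes_KP_{Nh}.
\end{equation}
\end{theorem}

\begin{proof}
We first check that $R$ is generated in degree one. Let $c\otimes\mu$ be one of the elements spanning $R_h$, where $h\ge1$, and let $b$ be the class of $\mu$. Factor $\mu$ as in Lemma~\ref{lemma:packing}, and set $n_i\colonequals1+\tau(\mu_i)$. Then $\mu_1$ has class $b$, and $\deg c=n_1+\dots+n_h$. We claim that the $\bar{B}$-module $\bar{C}^{[-b]}$ is generated in degrees at most $n_1$. This is clear if $b=0$. If $b\neq0$, then $u$ divides $\mu_1$, so $n_1>\sigma$, and the claim holds by the choice of $f$. Since $\bar{B}$ is standard graded, it follows that
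\[
c\ \in\ \bar{C}^{[-b]}_{n_1}\cdot\bar{B}_{n_2}\cdots\bar{B}_{n_h}.
\]
The spaces $\bar{C}^{[-b]}_{n_1}\otimes\mu_1$ and $\bar{B}_{n_i}\otimes\mu_i$, for $i\ge2$, lie in $R_1$. Hence $c\otimes\mu\in(R_1)^h$.

The ring $S$ is a domain with rational singularities, since $\bar{C}$ and $Q$ are such. As $R$ is a subring of $S$ and an $R$-module direct summand, it is a domain, and has rational singularities by Boutot's theorem~\cite{Boutot}.

We next compute the local cohomology of $R$, following the method of Goto and Watanabe for Segre products~\cite[Chapter~4]{GW}. Let $\fraka$ and $\frakb$ be the extensions to $S$ of the homogeneous maximal ideals of $\bar{C}$ and $Q$, respectively. The explicit description of $R_h$ shows that $R_+\subseteq\fraka\cap\frakb$. Conversely, if $c\in\bar{C}$ and $q\in Q$ are nonconstant homogeneous elements, then $c$ has positive weight and $q$ has negative weight, so some product of positive powers of $c$ and $q$ belongs to $R_+$. Thus $R_+S$ and $\fraka\cap\frakb$ have the same radical. Using the \v Cech complex on generators of $R_+$, one obtains
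\[
H^i_{R_+}(R)\ =\ H^i_{\fraka\cap\frakb}(S)^\circ.
\]

By Lemma~\ref{lemma:section} and~\eqref{equation:zeta}, the generators $\bar{\eta}$ and $\zeta$ have weights $2N$ and $-2N$, respectively. The only nonzero module among the $H^i_\fraka(S)$ is the tensor product of $Q$ with the graded dual of $\bar{C}\bar{\eta}$, and all its weights are at most $-2N$. Likewise, the only nonzero module among the $H^i_\frakb(S)$ is the tensor product of $\bar{C}$ with the graded dual of $Q\zeta$, and all its weights are at least $2N$. Hence $H^i_\fraka(S)^\circ$ and $H^i_\frakb(S)^\circ$ vanish for each $i$, and the Mayer-Vietoris sequence gives degree-preserving isomorphisms
\[
H^i_{R_+}(R)\ \cong\ H^{i+1}_{\fraka+\frakb}(S)^\circ.
\]
Now $\fraka+\frakb$ is the homogeneous maximal ideal of the Gorenstein ring $S$. So the right hand side vanishes unless $i=\dim S-1$, in which case it is the graded dual of $(\omega_S)^\circ$. The module $\omega_S$ is freely generated by $\bar{\eta}\otimes\zeta$, which has weight $2N-2N=0$, class $-1+1=0$, and degree $2-1=1$. Therefore $R$ is Cohen-Macaulay of dimension $\dim S-1$, with
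\[
\omega_R\ \cong\ (\omega_S)^\circ\ \cong\ R(-1).
\]
The formula for the socle degree follows from $\dim\bar{B}=\dim B-\alpha+2$.

Lastly, setting $u$, the $v_i$, and $z$ equal to zero gives a homomorphism $Q\to P$ that kills exactly the monomials of positive twist. The induced map $S\to\bar{C}\otimes_KP$ takes $R_h$ onto $\bar{B}_h\otimes_KP_{Nh}$, which is~\eqref{equation:surjection}.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:construction} may be compared with the result of Haase and Melnikov~\cite{Haase:Melnikov} that each lattice polytope is a face of a reflexive polytope. The point here is the size of the increase. For fixed $r$, the socle degree of $R$ exceeds that of $C$ only by $f$ plus a constant, and $f$ may be taken logarithmic in the socle degree of $C$.
\end{remark}

\section{Failure of the weak Lefschetz property}
\label{section:lefschetz}

The surjection~\eqref{equation:surjection} exhibits a family of copies of $\Proj\bar{B}$ inside $\Proj R$, with $k-1$ parameters. If $B$ has large enough codimension, then any $\dim R+1$ linear forms fail to span $\bar{B}_1$ on some member of the family:

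\begin{lemma}
\label{lemma:survive}
In Setup~\ref{setup}, suppose that $B$ has codimension $\dim_KB_1-\dim B\ge r+2$, and has no relations of degree at most $j$. Let $R$ be as in Theorem~\ref{theorem:construction}, and let $d\colonequals\dim R$. Then, for any linear forms $\theta_0,\dots,\theta_d$ over any extension field of $K$, the quotient of $R$ by $\theta_0,\dots,\theta_d$ is nonzero in degree $j$.
\end{lemma}

\begin{proof}
Extend scalars to an algebraically closed field $L$ over which the $\theta_i$ are defined. Set $n\colonequals\dim_K\bar{B}_1$, and note that $n\ge\dim\bar{B}+r+2$. After choosing a basis for $\bar{B}_1$, the images of $\theta_0,\dots,\theta_d$ under~\eqref{equation:surjection} are the rows of a $(d+1)\times n$ matrix $\Theta$ with entries in $P_N$.

We claim that $\Theta$ has rank less than $n$ at some nonzero point $\xi\in L^k$. This is clear if $d+1<n$. Otherwise, the size $n$ minors of $\Theta$ generate a proper homogeneous ideal of $P$. By the bound of Macaulay and Eagon-Northcott~\cite{EN}, its height is at most
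\[
(d+1)-n+1\ \le\ (\dim\bar{B}+r+k)-(\dim\bar{B}+r+2)+1\ =\ k-1.
\]
Since $\dim P=k$, the claim follows.

Each $y_i$ has a power of size $N$, so evaluation at $\xi$ is nonzero on $P_N$. Composing it with~\eqref{equation:surjection} gives a surjection of graded rings $R\to\bar{B}$, under which the $\theta_i$ span a proper subspace of $\bar{B}_1$. Hence $R/(\theta_0,\dots,\theta_d)$ maps onto the quotient of $\bar{B}$ by a hyperplane of~$\bar{B}_1$. The latter is a polynomial ring in one variable modulo forms of degree greater than $j$, so it is nonzero in degree $j$.
\end{proof}

The rings of~\cite{CSV} with nonunimodal $h$-vector are canonical covers of symmetric determinantal rings with $r=2$ and codimension three, so they miss the hypothesis of the lemma by one. We use Hankel determinantal rings instead. For $j\ge1$, let
\[
H\colonequals\begin{pmatrix}
x_1 & x_2 & \cdots & x_{j+5}\\
x_2 & x_3 & \cdots & x_{j+6}\\
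\vdots & \vdots & & \vdots\\
x_{j+1} & x_{j+2} & \cdots & x_{2j+5}
\end{pmatrix}
\qquad\text{ and }\qquad
B\colonequals K[x_1,\dots,x_{2j+5}]/I_{j+1}(H).
\]
This is the homogeneous coordinate ring of the variety swept out by the $j$-secant $(j-1)$-planes of the rational normal curve of degree $2j+4$. We need the following results. The first three may be found in the work of Conca, Mostafazadehfard, Singh, and Varbaro~\cite{CMSV}, and the fourth is due to Ein, Niu, and Park~\cite[Theorem~1.1]{ENP}.

\begin{enumerate}[\ \rm(1)]
\item The ring $B$ is a Cohen-Macaulay normal domain of dimension $2j$, with $a(B)=-j$.
\item Its class group is cyclic of order six, generated by the ideal $\frakp$ of size $j$ minors of the first $j$ rows of $H$. For $1\le i\le6$, the symbolic power $\frakp^{(i)}$ is generated by the size $j$ minors of the first $j$ rows and first $j+6-i$ columns of $H$.
\item The canonical module of $B$ is isomorphic to $\frakp^{(2)}$.
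\item The variety $\Proj B$ has log terminal singularities.
\end{enumerate}

The isomorphism in (3) preserves degrees, since both modules have initial degree $j$. Hence $\omega$ has order three, and $\omega^{(3)}\cong\frakp^{(6)}\cong B(-j)$. The anticanonical class of $\Proj B$ is thus a positive rational multiple of the hyperplane class, so the cone $\Spec B$ is log terminal by (4) and~\cite[Lemma~3.1]{Kollar}. If $j=3\alpha$ for an integer $\alpha\ge2$, then $B$ is as in Setup~\ref{setup} with $r=3$, and its canonical cover is
\begin{equation}
\label{equation:hankel:cover}
C\ =\ B\oplus\frakp^{(2)}(\alpha)\oplus\frakp^{(4)}(2\alpha).
\end{equation}
Note that $C$ has socle degree $5\alpha$, which is less than $2j=6\alpha$.

\begin{theorem}
\label{theorem:main}
Let $K$ be an algebraically closed field of characteristic zero. Let $\alpha$ and $f$ be positive integers with
\[
f+6\ \le\ \alpha\ \le\ 2^{f-1},
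\]
and set $s\colonequals5\alpha+f+5$. Then there exists a standard graded Gorenstein domain $R$ over $K$, with rational singularities, of dimension $s+1$ and socle degree $s$, that has the following property. For each Artinian reduction $A$ of $R$ and each $\ell\in A_1$, the map
\[
\ell\colon A_{i-1}\to A_i
\]
is neither injective nor surjective whenever $s+1-3\alpha\le i\le3\alpha$. This range is nonempty, so no Artinian reduction of $R$ has the weak Lefschetz property.
\end{theorem}

\begin{proof}
Let $B$ be the Hankel determinantal ring above, with $j\colonequals3\alpha$. By (2), the three summands in~\eqref{equation:hankel:cover} are generated in degrees $0$, $2\alpha$, and $\alpha$. Since $2\alpha\le2^f$, Theorem~\ref{theorem:construction} applies with the given $f$. It yields a standard graded Gorenstein domain $R$ with rational singularities, with $a$-invariant $-1$ and socle degree $5\alpha+f+5=s$.

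The ring $B$ has codimension $5=r+2$, and its relations have degree $j+1$. By Lemma~\ref{lemma:survive}, the ring $A/\ell A$ is nonzero in degree $j$. As it is standard graded, it is nonzero in each of the degrees $0,\dots,j$. Hence $\ell\colon A_{i-1}\to A_i$ is not surjective for $0\le i\le j$.

Since $A$ is Gorenstein with socle degree $s$, the dual of this map is
\[
\ell\colon A_{s-i}\to A_{s+1-i}.
\]
If $0\le s+1-i\le j$, the dual is not surjective, so the original map is not injective. Finally, $s+1-j\le j$ is equivalent to $f+6\le\alpha$.
\end{proof}

The smallest case is $f=5$ and $\alpha=11$. Here $H$ is a $34\times38$ matrix, the hypersurface $Q$ is defined by $u^3+v_1^3+v_2^3+z^{96}$, and $R$ has dimension $66$ and socle degree $65$. The spaces $A_{32}$ and $A_{33}$ have the same dimension, but no linear form induces an isomorphism between them.

\begin{corollary}
\label{corollary:range}
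Rings as in Theorem~\ref{theorem:main} exist for each socle degree $s\ge85$, with
\[
3\alpha\ \ge\ \tfrac{3}{5}\,(s-\log_2s-9).
\]
\end{corollary}

\begin{proof}
Given $s\ge85$, let $f\ge5$ be the least integer such that $\alpha\colonequals(s-5-f)/5$ is an integer and $\alpha\le2^{f-1}$. If $f\le9$, then $s\equiv f\bmod5$ gives $s\ge f+80$, so $\alpha\ge15\ge f+6$. If $f\ge10$, the minimality of $f$ gives $\alpha+1>2^{f-6}$, so $\alpha\ge2^{f-6}\ge f+6$. In either case $f\le\log_2s+4$, which is the stated bound.
\end{proof}

\begin{corollary}
\label{corollary:f:regular}
Let $\alpha$, $f$, and $s$ be as in Theorem~\ref{theorem:main}. For all but finitely many primes $p$, there exists a standard graded $F$-regular Gorenstein domain of socle degree $s$, over a field of characteristic $p$, whose Artinian reductions satisfy the conclusion of that theorem.
\end{corollary}

\begin{proof}
Let $R$ be the ring of Theorem~\ref{theorem:main}, and set $d\colonequals\dim R$ and $j\colonequals3\alpha$. Choose a finitely generated $\ZZ$-subalgebra $\Lambda$ of $K$ and a standard graded $\Lambda$-algebra $R_\Lambda$, with free graded components, such that $R_\Lambda\otimes_\Lambda K=R$. After inverting a nonzero element of $\Lambda$, each closed fiber of $R_\Lambda$ is Gorenstein, and is $F$-rational by the theorem of Hara~\cite{Hara} and Mehta and Srinivas~\cite{Mehta:Srinivas}. These fibers are therefore $F$-regular by~\cite{HH}; being normal and graded, they are domains. They have the same Hilbert series as $R$, and all but finitely many primes occur as their characteristics.

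Let $\theta_0,\dots,\theta_d$ be linear forms of $R_\Lambda$ with indeterminate coefficients, and consider the matrix of the map
\[
(\theta_0,\dots,\theta_d)\colon\ [R_\Lambda]_{j-1}^{\oplus(d+1)}\to[R_\Lambda]_j.
\]
Its entries lie in a polynomial ring over $\Lambda$. By Lemma~\ref{lemma:survive}, its minors of size $\dim_KR_j$ are zero. They remain zero under any specialization, so the conclusion of Lemma~\ref{lemma:survive} holds for each closed fiber. The duality argument in the proof of Theorem~\ref{theorem:main} now applies verbatim.
\end{proof}

\begin{remark}
By~\cite[Theorem~B]{HM}, the prime $p=2$ is always among the exceptions in Corollary~\ref{corollary:f:regular}. This agrees with the construction: modulo two, the equation $u^3+v_1^3+v_2^3+z^N$ lies in the ideal generated by the squares of the variables, so $Q$ is not $F$-pure. One cannot repair this by adding the term $uv_1v_2$, because that monomial has class $1$, whereas the equation must have class $0$ for $R$ to be Gorenstein.
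\end{remark}

\end{document}
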